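\documentclass[amsmath,amssymb,10pt,prd,onecolumn,nofootinbib]{revtex4}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tr}{\tilde\rho}
\newcommand{\tp}{\tilde p}
\newcommand{\Lem}[1]{\medskip\noindent\textbf{Lemma #1.}}
\newcommand{\pf}{\smallskip\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{\bf Compact Stars in $f(\G)$ Gravity from a Monotone Noether Charge:\\ Existence at Every Central Pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the full field equations of $\mathcal R/2+f(\G)$ gravity admit static, spherically symmetric fluid stars. The result holds for a class of concave functions that includes $f=\alpha|\G|^n$ for every $\alpha<0$ and $n>1$, in signature $(-+++)$. The fluid may have any causal equation of state that satisfies the usual low-density condition, and the central pressure is arbitrary. The stars have a regular center, a finite radius and an asymptotically flat exterior of positive mass. No relation is imposed between the metric potentials, and neither the coupling nor the compactness is assumed small. The main tool is the charge of a scaling symmetry of the point-like Lagrangian. Matter and $f(\G)$ break this symmetry with a definite sign, so the charge is monotone. It controls a shooting argument and yields an exact mass formula. Uniqueness and dynamical stability are not claimed.
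\end{abstract}
\maketitle

\section{Introduction}

Noether's theorem turns a symmetry of a reduced gravitational action into a first integral, which lowers the order of the field equations. Scaling symmetries are especially useful for static configurations, because their charges relate interior data to the mass at infinity \cite{BT,LLP}. A broken symmetry can serve the same purpose if the breaking has a definite sign. Its charge is then monotone and gives estimates along every solution.

Modified Gauss-Bonnet gravity adds a function $f(\G)$ of the Gauss-Bonnet invariant to the Einstein action. It was introduced as a model of late-time acceleration \cite{NO}. Noether symmetries of its spherical sector, and the vacuum solutions they generate, were studied in \cite{BDC}.

Stars in this theory have been approached in several ways. Abbas et al. \cite{Abbas} prescribed the metric and computed the matter that supports it. Momeni and Myrzakulov \cite{MM} derived hydrostatic equations. Astashenok, Capozziello and Odintsov \cite{ACO} computed neutron stars for $f=\alpha\G^2$, $\alpha<0$, to first order in $\alpha$. Minamitsuji and Tsujikawa \cite{MT} examined power-law models and reported interior pathologies, a ghost and strong coupling at large distance. Global numerical stars are known in scalar-Gauss-Bonnet theories with a kinetic term, where a regular center can cease to exist at high density \cite{Pani,Yamak}.

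Our starting point is the work of Shamir and Naz \cite{SN}, who proposed to build $f(\G)$ stars from a Noether charge. For $f=\alpha\G^2$ they used a scaling of a Lagrangian without the Einstein and matter terms, imposed $e^\nu=e^{-\lambda}$ on the metric potentials, and integrated numerically. They obtained acceptable profiles only on small ranges of the radius. To our knowledge, no proof has been given that the full $f(\G)$ equations, with a prescribed equation of state, have a solution joining a regular center to flat infinity.

We give such a proof for all couplings of one sign and all central pressures. Section \textbf{II} states the theorem. Section \textbf{III} derives the equations and the monotone charge. Section \textbf{IV} constructs the solution by topological shooting, in the spirit of Wa\.zewski \cite{Hartman}. Section \textbf{V} establishes its physical properties, and the last section collects our conclusions.

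\section{Basics of $f(\G)$ Gravity and the Main Result}

With $8\pi G=1$ and signature $(-+++)$, the action is
\begin{equation}
\mathcal S=\int d^4x\sqrt{-g}\Big[\frac{\mathcal R}{2}+f(\G)\Big]+\mathcal S_m,\qquad
\G=\mathcal R^2-4\mathcal R_{\mu\nu}\mathcal R^{\mu\nu}+\mathcal R_{\mu\nu\rho\sigma}\mathcal R^{\mu\nu\rho\sigma}.
\end{equation}
This is the convention of \cite{ACO}. The density equation of \cite{SN}, written in the opposite signature, agrees with ours after $f\to-f$. Matter is a perfect fluid with density $\rho$ and pressure $p$. We make two assumptions.
\begin{itemize}
\item[(F)] $f\in C^1(\mathbb R)\cap C^3(\mathbb R\setminus\{0\})$, $f(0)=f_\G(0)=0$, $f_{\G\G}<0$ for $\G\ne0$, and $f_\G$ maps $\mathbb R$ onto $\mathbb R$. Also, $\G f_{\G\G}$ and $\G^2f_{\G\G\G}$ are bounded near $0$.
\item[(M)] $\rho=\rho(p)$ is positive and $C^1$ for $p>0$, with $d\rho/dp\geq1$. For small $p$, $p\le K\rho^\Gamma$ with constants $K>0$ and $\Gamma>4/3$.
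\end{itemize}
Condition (F) covers $\alpha|\G|^n$ for all $\alpha<0$ and $n>1$, and hence $\alpha\G^n$ for even $n$. Condition (M) covers the ideal Fermi gas and self-bound matter such as the bag model. It implies $\rho\ge p$.

Put
\begin{equation}
\phi=f_\G,\qquad U(\phi)=f-\G f_\G,\qquad\text{so that}\qquad U_\phi=-\G .
\end{equation}
The function $U$ is strictly convex, with $U(0)=U_\phi(0)=0$. Thus $\phi$ and $\G$ have opposite signs and $0\le U\le|\phi\G|$. In the action we may replace $f$ by $\phi\G+U(\phi)$ and vary $\phi$ independently.

We use the proper radial distance $s$, with a prime for $d/ds$:
\begin{equation}
g=-N(s)^2dt^2+ds^2+r(s)^2d\Omega^2,\qquad b=r',\quad u=1-b^2,\quad h=N'/N,\quad w=\phi'.
\end{equation}
The usual potentials are $e^\nu=N^2$ and $e^{-\lambda}=b^2$. The sectional curvatures of the $\theta\varphi$, $s\theta$, $t\theta$ and $ts$ planes are $k,a,-q,d$, where
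\begin{equation}
k=\frac{u}{r^2},\qquad a=-\frac{b'}{r},\qquad q=\frac{bh}{r},\qquad d=-\frac{N''}{N}.
\end{equation}
Then $\mathcal R=2(k+2a-2q+d)$ and $\G=8(kd-2aq)$. Hydrostatic equilibrium reads
\begin{equation}\label{hyd}
p'=-h\sigma,\qquad \sigma=\rho+p .
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{Assume (F) and (M). For every $p_c>0$ the field equations have a solution on $0\le s<\infty$ with the following properties.}
\begin{enumerate}
\item[(i)] \emph{The center is regular and $p(0)=p_c$. For $s>0$ we have $N'>0$ and $0<r'<1$, and $r\to\infty$.}
\item[(ii)] \emph{The pressure decreases strictly to zero at a finite distance $s_b$, beyond which there is vacuum.}
\item[(iii)] \emph{With $N(\infty)=1$, there is $M>0$ such that $e^\nu$ and $e^{-\lambda}$ both equal $1-2M/r+o(1/r)$. Moreover $r^3(k,a,q,d)\to M(2,-1,1,2)$, as in the Schwarzschild metric.}
\item[(iv)] \emph{The mass satisfies}
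\begin{equation}\label{mass}
2M=\int_0^\infty Nr^2\big[\rho+3p+2(f-2\G f_\G)\big]ds,\qquad
\int_0^{s_b}Nr^2(\rho+3p)\,ds<2M<\int_0^{s_b}r^2\rho\,ds .
\end{equation}
\end{enumerate}
\emph{The functions $N,r,\phi$ are $C^2$, except that their second derivatives may jump at $s_b$ when $\rho(0^+)>0$.}

\section{Point-Like Lagrangian and Noether Charge}

Equation (\ref{hyd}) makes $p$ a function of $N$, with $d(Np)/dN=-\rho$. Since $Nr^2\G=-8(uN')'$, integration by parts gives the point-like Lagrangian
\begin{equation}\label{lag}
\mathcal L=N(1+b^2)+2rbN'+8uN'w+Nr^2(p+U).
\end{equation}
Define
\begin{equation}
F=1-\frac{8bw}{r},\quad T=1-8hw,\quad X=1-8w',\quad c=b+rhF=rh+bT,\quad \tr=\rho-U,\quad\tp=p+U.
\end{equation}
The momenta are $\pi_N=2rb+8uw$, $\pi_r=2Nc$ and $y\equiv\pi_\phi=8Nuh$. The Euler-Lagrange equations are
\begin{equation}\label{EL}
\pi_N'=1+b^2-r^2\tr,\qquad \pi_r'=2bN'+2Nr\tp,\qquad y'=-Nr^2\G .
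\end{equation}
They are the $tt$ and $\theta\theta$ field equations and the equation identifying $-U_\phi$ with the Gauss-Bonnet invariant. The $ss$ equation comes from varying the radial lapse. It says that the energy function of (\ref{lag}) vanishes:
\begin{equation}\label{con}
E\equiv2qF=kT+\tp .
\end{equation}
This constraint is preserved by (\ref{EL}).

Written out, (\ref{EL}) becomes
\begin{equation}\label{sys}
kX+2aF=\tr,\qquad qX-aT-dF=\tp,\qquad kd-2aq=\G/8 .
\end{equation}
Eliminating $X$ and $d$ gives
\begin{equation}\label{a}
Da=q\tr-k\tp-F\G/8,\qquad D=kT+2E .
\end{equation}
So (\ref{sys}) determines all second derivatives when $r,k,D>0$. We call a state \emph{regular} if $r,k,D,h>0$. At regular states $N$ can serve as the independent variable, and $\rho$ is then a given bounded function of it. Solutions therefore pass through the stellar surface. If $U_\phi$ is locally Lipschitz, they are unique and depend continuously on their data.

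From (\ref{con})--(\ref{a}) we obtain
\begin{equation}\label{w0}
8kDw'=3k^2-\tr\,(2k+\tp)-\G/4\qquad\text{wherever } w=0 .
\end{equation}
We also have $T'=8wd+h(X-T)$. Where $T=0$, we have $8hw=1$, $rh=b/(1-F)$, $E=\tp$ and $D=4qF$, and these give
\begin{equation}\label{T0}
4Fa=\tr-2Fk-J,\qquad T'=\frac{h\,\Sigma}{2kF},\qquad
\Sigma=\tr+J+2F(2F-1)k,\qquad J=\frac{F\G}{8q}=\frac{F^2\G}{4E}.
\end{equation}

\subsection{Monotone Quantities}

The first three terms of $\mathcal L\,ds$ are invariant under the scaling generated by $s\partial_s+r\partial_r-N\partial_N+2\phi\partial_\phi$. Its Noether charge is
\begin{align}
Q&=r\pi_r-N\pi_N+2\phi y=N(2r^2hF-8uw)+2\phi y\nonumber\\
&=\frac{Nr^3}{b}\big[E-(1-F)k+16\phi kq\big].\label{Q}
\end{align}
Differentiating with (\ref{EL}) and using (\ref{con}), we find
\begin{equation}\label{Qp}
Q'=Nr^2\big(\rho+3p+2U+2\phi U_\phi\big)\ge0 .
\end{equation}

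We need three further combinations of the momenta:
\begin{gather}
m=r-\tfrac12\pi_N=(1-b)\big[r-4(1+b)w\big],\\
W=y-4r\pi_rU=8N(uh-rcU),\qquad Z=4\pi_r-ry=8Nb(T+brh).
\end{gather}
Equations (\ref{EL}) and the identity $8wc/r=1-FT$ give
\begin{gather}
2m'=r^2\tr-(1-b)^2,\qquad c'=r\tp-rh^2F,\label{mc}\\
W'=-Nr^2\G FT-4U(r\pi_r)',\qquad Z'=8b^3N'+8Nr\tp+Nr^3\G .\label{WZ}
\end{gather}

A solution starting at a regular center is called \emph{admissible} as long as
\begin{equation}
u>0,\qquad h>0,\qquad T>0,\qquad m>0 .
\end{equation}
Then $E>0$ by (\ref{con}), so $b$ and $F$ cannot vanish and stay positive. The state is regular, $\pi_r$ increases, and
\begin{equation}\label{adm}
w<\frac r4,\qquad F>\frac{1-b}{1+b}\ge\frac u4,\qquad rh<c,\qquad
W\ge0\ \Longrightarrow\ U\le\frac{krh}{c}\le k .
\end{equation}
By (\ref{hyd}) and (M), the functions $Np$, $N\sigma$ and $N^2\sigma$ do not increase. Hence $N(\rho+3p)$ does not increase. Integrating (\ref{Qp}) from $Q(0)=0$ and using $b<1$, we get
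\begin{equation}\label{Qin}
Q>0,\qquad Q\ge\tfrac13Nr^3(\rho+3p).
\end{equation}

\section{Construction of the Star}

Fix $p_c$, put $\rho_c=\rho(p_c)$, and normalize $N(0)=1$. Let $\phi_m>0$ solve $U(\phi_m)=\rho_c$. The shooting parameter is $\phi_0=\phi(0)\in(0,\phi_m)$.

\subsection{Boundary Conditions at the Center}

\Lem{1} \emph{Each $\phi_0\in(0,\phi_m)$ gives an admissible solution near a regular center, depending continuously on $\phi_0$. The sign of $w'(0)$ is the sign of $-\G-4\tr(\tr/3+\tp)$ at the center.}

\pf Let $z=(z_1,z_2)=(kF,kq)$. The constraint becomes $k^2(kT+\tp)=2z_1z_2$, with $T=1-r^2q(1-F)/b^2$ and $b^2=1-r^2k$. For $r=0$ and $z_1,z_2>0$ it has a unique positive root $k$, which is simple. For small $r$ we may therefore use $(r,z,\phi,N)$ as coordinates on the constraint surface.

Let a dot denote $r\,d/dr$. The definitions give
\begin{equation}\label{dots}
\dot k=2(a-k),\qquad \dot F=X-F+a(1-T)/q .
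\end{equation}
With $y=8Nr^3z_2/b$, the field equations become
\begin{equation}
\dot z+3z=\Big(\tr,-\frac\G8\Big)+\frac{r^2}{b^2}\big(ka(1-F),\,-z_2(q+a)\big),\qquad
\dot\phi=\frac{r^2(1-F)}{8b^2},\qquad \dot N=\frac{r^2Nq}{b^2}.
\end{equation}
The value $z(0)=(\tr/3,-\G/24)$ has positive components. Integrate the first equation with the factor $r^3$, and the other two directly. On a short interval the resulting integral operator is a contraction in the norm $\|z\|_\infty+\Lambda(\|\phi\|_\infty+\|N\|_\infty)$, with $\Lambda$ large. This holds locally uniformly in $\phi_0$.

The fixed point has $z-z(0)=O(r^2)$ and $\dot z=O(r^2)$. Hence $a-k$, $d+q$ and $X-F$ tend to zero, so the curvature and the Hessian of $\phi$ have finite isotropic limits. Also $T\to1$ and $m\sim\tr r^3/6$, which gives admissibility. Finally, at the center $8w'=1-F$, $F=\tr/3k$ and $k^2(k+\tp)=-\tr\G/36$. The sign statement follows.\epf

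Let $(0,S)$ be the maximal interval on which the solution is admissible. At the stellar surface, values of $\rho$ mean limits from the left.

\subsection{Undershoots and Overshoots}

Consider the sets
\begin{equation}
\mathcal U=\{\phi<0,\ W<0\},\qquad
\mathcal O=\{\phi>0,\ w>0,\ r^2\sigma<1,\ \sigma<4u^2h^2\}.
\end{equation}

\Lem{2} \emph{An admissible solution that enters $\mathcal U$ or $\mathcal O$ remains there. In the first case, $\phi(S)<0$ whenever $S<\infty$ and the solution has a regular limit at $S$.}

\pf While $\phi<0$, (\ref{WZ}) shows that $W$ decreases. So $4r\pi_rU>-W$ stays above a positive constant, and $\phi$ cannot reach zero.

In $\mathcal O$, both $\phi$ and $y$ increase. Hence $\sigma/(uh)^2=64N^2\sigma/y^2$ does not increase. If $r^2\sigma$ reached $1$, we would have $rh>1/(2u)>b$ there. Then $r/N$ would be decreasing, and $r^2\sigma=(r/N)^2N^2\sigma$ could not be rising to $1$.

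It remains to exclude a first zero of $w$. Use units in which $r=1$ at that point, and put $v=u+\tp=2bh\ge u$. Since $w'\le0$ and $\G<0$, (\ref{w0}) gives
\[
2u^2+v^2<\sigma(u+v).
\]
As $(u+v)^2\le\frac32(2u^2+v^2)$, it follows that $2u^2+v^2<\frac32\sigma^2$. Therefore $u<1/\sqrt2$ and $u^2v^2<\frac9{32}\sigma^4\le\frac9{32}\sigma$. But $\sigma<4u^2h^2$ means $\sigma(1-u)<u^2v^2$. Thus $1-1/\sqrt2<9/32$, which is false.\epf

We call the solution an \emph{undershoot} if it enters $\mathcal U$ before $S$. We call it an \emph{overshoot} if it enters $\mathcal O$ before $S$, or if $S<\infty$ and it has a regular limit at $S$ with $\phi(S)>0$. By Lemma 2, no solution is both.

\Lem{3} \emph{If the solution is not an undershoot and $S<\infty$, it has a regular limit at $S$. At that point $b,F>0$, and $T=0$ or $m=0$.}

\pf We work near $S$. By (\ref{adm}), $\phi-s^2/8$ decreases, and $r^2U<1$ wherever $\phi<0$. So $\phi$ has a finite limit. By (\ref{mc}), $m$ has a finite limit and $c'$ is bounded above, so $c>0$ also has a finite limit. Since $rh<c$, $h$ is bounded. Consequently $N,y,Q,Z$ have finite limits, and $4uw=r(1-b)-m$ is bounded.

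We claim that $y(S)>0$. This is clear if $\phi\ge0$ near $S$, because $y$ then does not decrease. It is also clear if $\phi(S)<0$, because $W\ge0$. Otherwise $\phi(S)=0$ and there are points tending to $S$ at which $0<w<r/4$. Suppose that $y(S)=0$, and pass to a subsequence of these points along which $b,h,w$ converge. Then $uh\to0$. If $h\to0$, (\ref{con}) forces $u\to0$, so $u\to0$ in every case. Now (\ref{con}) gives $2rhF\to r^2p$, and (\ref{Q}) gives $Q(S)=Nr^3p$. This contradicts (\ref{Qin}) and proves the claim. Hence $u$ and $h$ are bounded below by positive constants, and $w$ is bounded.

Suppose next that $D\to0$ along a sequence. Then $T,E,\tp\to0$ along it, so $\phi(S)=0$. As $F\ge u/4$, we also get $b\to0$, and hence $Z(S)=0$. The formula for $Z$ now shows that $b\to0$ as $s\to S$, and (\ref{con}) shows that $T\to0$. Thus $w=(1-T)/8h>0$ and $\phi<0$ near $S$. By (\ref{WZ}), $Z$ is then positive and increasing, a contradiction.

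So $D$ is bounded below, the second derivatives are bounded, and the limit is regular. Since $3E\ge D>0$, both $b$ and $F$ are positive there. Admissibility can only fail through $T=0$ or $m=0$.\epf

\Lem{4} \emph{In the situation of Lemma 3, $\phi(S)>0$. The solution is therefore an overshoot.}

\pf Suppose that $\phi(S)\le0$. If $m=0$, then $8w=2r/(1+b)$ and $F=(1-b)/(1+b)$. The inequality $T\ge0$ gives $rh\le(1+b)/2$, so $c\le(1+b)/2<1$. Then $Q=2Nr(c-1)+2\phi y<0$, contrary to (\ref{Qin}).

Now let $T=0$. We show that $\Sigma>0$, which by (\ref{T0}) is impossible at a first zero of $T$. Choose units with $E=U+p=1$, and put $\Delta=16|\phi|kq$. From (\ref{adm}), (\ref{Q}), (\ref{Qin}) and $|\phi|\G\ge U$, we have
\[
k\ge U,\qquad (1-F)k<1,\qquad \Delta\le1-(1-F)k-\tfrac43bp,\qquad J\Delta\ge2FkU\ge2FU^2 .
\]

Let $F\ge\frac12$. If $U=0$, then $\Sigma\ge\rho\ge1$. If $U>0$, then $\Delta<1$ gives $J>U^2$, and so $\Sigma>p-U+U^2=(1-U)^2\ge0$.

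Let $F<\frac12$. The relation $rh=b/(1-F)$ gives
\[
\frac1{b^2}=1+\frac{2Fk}{1-F}<\frac{1+F^2}{(1-F)^2},
\]
so $b>\frac34(1-F)$. Hence $\Delta\le1-(1-F)(k+p)\le F$ and $J\ge2U^2$. Also $2F(1-2F)k<\frac12$. Therefore
\[
\Sigma>p-U+2U^2-\tfrac12=2\big(U-\tfrac12\big)^2\ge0 .
\]
\epf

The next lemma excludes solutions that only graze the boundary of the admissible region. Causality is essential here.

\Lem{5} \emph{Suppose that an overshoot does not enter $\mathcal O$ before $S$. Then whichever of $m,T$ vanishes at $S$ has negative one-sided derivatives there.}

\pf Use units with $r(S)=1$. Either $m=0$ or $T=0$ implies $w>0$. Since $\mathcal O$ has not been entered, at $S$ we have
\begin{equation}\label{alt}
\sigma\ge1\qquad\text{or}\qquad\sigma\ge4u^2h^2 .
\end{equation}
The density enters $m'$ and $T'$ with a positive coefficient. So the right derivative is at most the left one, and we only need to exclude a vanishing left derivative.

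To the left of $S$, (M) gives $\rho\ge\rho(S)+p-p(S)$. It therefore suffices to show that the second derivative is negative when $\rho'$ is replaced by $p'=-h\sigma$. The function would then be negative just before $S$, which is impossible.

\smallskip\emph{The boundary $m=0$.} Here $F=(1-b)/(1+b)$, $T=1-2h/(1+b)$, and $m'=0$ gives $\tr=(1-b)^2=kF$. Put $\tau=kT/E\in[0,1]$. Solving for $h$ and using Bernoulli's inequality,
\[
1+b\ \ge\ 2h=\frac{(1+b)^2}{1+b+\tau b}\ \ge\ (1+b)^{1-\tau}.
\]
Thus $\sigma\le(1-b)^2+2bhF\le1-b<1$, and the second alternative in (\ref{alt}) holds. It yields
\[
h\sigma\ge\tfrac12(1-b)^2(1+b)^{5-3\tau}\ge\tfrac12(1-b)^2\big[1+(5-3\tau)b\big].
\]
Since $\G<0$, (\ref{a}) gives
\[
\frac ak\ge\frac{2\tau-1}{2(2+\tau)}\ge\frac{5\tau-3}{12},
\]
where the last step uses concavity in $\tau$. Differentiate (\ref{mc}) and use $U'>0$:
\[
2m''<2b(1-b)^2-h\sigma-2(1-b)a\le(1-b)^2\,\frac{\tau(4b-5)}6\le0 .
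\]

\smallskip\emph{The boundary $T=0$.} Here $0<F<1$, and $T'=0$ means $\Sigma=0$. We must show that $\dot\Sigma<0$. Put
\[
j=\frac{Fk}E,\qquad\hat\sigma=\frac\sigma E,\qquad Y=\hat\sigma-2(1-F)j,\qquad\gamma=\frac JE<0,\qquad\ell=1-F+2j .
\]
The relation $h=b/(1-F)$ gives
\begin{equation}\label{ell}
b^2=\frac{1-F}\ell,\qquad u=\frac{2j}\ell,\qquad E=\frac{2F}\ell .
\end{equation}
The condition $m\ge0$ is equivalent to $b\ge(1-F)/(1+F)$. From this, $\Sigma=0$ and (\ref{T0}), we obtain
\begin{equation}\label{range}
j\le\frac{2F}{1-F},\qquad \gamma=1-Y-2Fj<0,\qquad \frac{2aF}E=Y-1 .
\end{equation}
Equations (\ref{sys}) and (\ref{dots}) then give $X=2F(1-F)$ and $\dot F=F(1-2F)+Y-1$. Furthermore,
\[
\dot U=-J/F,\qquad \dot p=-\sigma/(1-F),\qquad \dot E=\dot U+\dot p,\qquad \dot\G<0 .
\]
Differentiating $\Sigma$ and dropping the negative term in $\dot\G$, we find $F\dot\Sigma/E\le\Psi$, where
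\begin{align}
\Psi&=\gamma(1+\gamma+2\dot F)-\frac{(1-\gamma)F\hat\sigma}{1-F}+2F(2F-1)(Y-1-2j)+2(4F-1)j\dot F\nonumber\\
&=-\frac{Y\big[Y+2(1-2F)^2j\big]}{1-F}+Y+A(1-Y)-(8F^3+8F-2)j,\qquad A=4F(1-2F).\label{Psi}
\end{align}

Suppose first that $F\le\frac13$. By (\ref{range}),
\[
Y>Y_0\equiv1-2Fj\ge1-\frac{4F^2}{1-F}\ge\frac{1-F}2 .
\]
For $Y\ge Y_0$ we have $\partial_Y\Psi\le1-2Y/(1-F)\le0$. Hence
\[
\Psi\le\Psi|_{Y=Y_0}=\frac F{1-F}\Big[-1+2F(1-2F)(5-6F)j+4(1-F)(1-4F)j^2\Big].
\]
The middle term in the bracket is at most $20F^2(1-2F)\le\frac{20}{27}$. The last term is nonpositive for $F\ge\frac14$. For $F<\frac14$ it is at most $\frac{64}3F^2(1-4F)\le\frac{16}{81}$. The two bounds add up to $\frac{76}{81}$, so $\Psi<0$.

Suppose now that $F\ge\frac13$. We first check that $Y\ge0$. If $j\le\frac12$, this follows from $Y>1-2Fj$. If $j>\frac12$, we use (\ref{alt}) and (\ref{ell}). The first alternative gives $\hat\sigma\ge\ell/2F>2(1-F)j$. The second gives
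\[
\hat\sigma\ge\frac{8j^2}{F(1-F)\ell^2}\ge2(1-F)j,
\]
because $F(1-F)\le\frac14$, $(1-F)\ell\le(1+F)^2\le4$ and $\ell\le4j$. So $Y\ge0$ in all cases.

In this range of $F$ we have $A\le\frac49$ and $8F^3+8F-2\ge\frac{26}9F$. If $0\le Y\le1$, then (\ref{Psi}) and $2Fj>1-Y$ give
\[
\Psi<(1-Y)\big(Y+A-\tfrac{13}9\big)\le0 .
\]
If $Y\ge1$, then $(1-F)A\ge-1$ gives
\[
\Psi<Y-\frac{Y^2-Y+1}{1-F}<0 .
\]
\epf

\subsection{Shooting}

The following statement is proved in Section \textbf{V}, independently of this subsection.

\medskip\noindent\textbf{Proposition.} \emph{A solution that is neither an undershoot nor an overshoot has properties (i)--(iv) of the Theorem, and $\phi<0$ for all large $s$.}

\Lem{6} \emph{Values of $\phi_0$ near $0$ give undershoots. Values near $\phi_m$ give overshoots.}

\pf Write $G_0=U_\phi(\phi_0)>0$. Let $\phi_0$ be near $\phi_m$, so that $\epsilon=\rho_c-U(\phi_0)$ is small. Lemma 1 gives $w>0$ initially. At a first zero of $w$ we would have $\tr\le\epsilon$ and $-\G\ge G_0$. The right side of (\ref{w0}) is positive if $\tr\le0$. Otherwise it is at least
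\[
G_0/4-\epsilon(\epsilon/3+\rho_c+p_c)>0 .
\]
So there is no such zero, and $\phi>0$ on $(0,S)$. By the Proposition, the solution is an overshoot.

Now let $\phi_0$ be small, and suppose that the solution is not an undershoot. Lemma 1 gives $w<0$ initially. Consider the initial interval, within $s<s_0$, on which the solution is admissible and $w<0$. The small number $s_0\le1$ and the constants $C$ below do not depend on $\phi_0$.

On this interval $F,T>1$. By (\ref{con}), $2brhF\ge u$, and so $c\ge b+u/2b\ge1$. Since $y'\le Nr^2G_0$, we have $uh\le G_0r^2s/8$. Together with $W\ge0$ where $\phi<0$, this gives
\begin{equation}\label{Usm}
U\le\max\{U(\phi_0),\,G_0/8\}.
\end{equation}
Equations (\ref{mc}) give $r(1-b)\le m\le\rho_cr^2s/2$ and $c\le1+Cs^2$. Choose $s_0$ so small that $r\ge s/2$. Then $h\le(c-b)/r\le Cs$. After decreasing $s_0$ we have $\rho\ge\rho_c/2$, and (\ref{mc}) gives $m\ge s^3/C$.

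Put $\Pi=r+8|w|$. Then $m\le u\Pi$, and $u\le2h\Pi$ by (\ref{con}). Hence
\[
s^6/C^2\le m^2\le2uh\,\Pi^3\le G_0s^3\Pi^3/4 .
\]
For small $\phi_0$ this forces $w\le-s$. So $w$ cannot return to zero. By Lemma 3, admissibility cannot fail while $w<0$. The interval therefore reaches $s_0$, where $\phi\le\phi_0-s_0^2/2$. This contradicts (\ref{Usm}) as $\phi_0\to0$.\epf

\noindent\emph{Proof of the Theorem.} Assume first that $U_\phi$ is locally Lipschitz, as it is for $f=\alpha\G^2$. Entering $\mathcal U$ or $\mathcal O$ is an open condition on $\phi_0$. Indeed, by Lemma 2 we may test it at a point other than the stellar surface.

Consider an overshoot that does not enter $\mathcal O$. By Lemma 5, $\min(m,T)$ changes sign at $S$. Nearby solutions therefore lose admissibility near $S$, at regular states with $\phi>0$, and they are overshoots too.

Undershoots and overshoots thus form disjoint open subsets of $(0,\phi_m)$. Both are nonempty by Lemma 6. Since the interval is connected, some $\phi_0$ belongs to neither, and the Proposition applies.

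In general, $U_\phi$ may fail to be Lipschitz at $\phi=0$. Modify it on $|\phi|\le1/i$ to a $C^2$ function with positive derivative that vanishes at $0$. This gives potentials $U_i\to U$ in $C^1_{\rm loc}$, and for each of them a solution that is neither an undershoot nor an overshoot. The estimates of Lemma 6 are uniform for large $i$. Hence a subsequence of the central values converges in $(0,\phi_m)$, and the solutions converge near the center.

Kamke's convergence theorem \cite[Ch.~II, Thm.~3.2]{Hartman} states that if continuous vector fields converge locally uniformly and the initial data converge, then a subsequence of the solutions converges to a solution of the limit equation, uniformly on compact parts of its maximal interval. We apply it on each side of the surface, with $N$ as the variable. Lemmas 2--5 and the Proposition do not use uniqueness, so they hold for the limit. If the limit were an undershoot or an overshoot, the openness argument would make the approximating solutions so as well. It is therefore neither, and the Proposition applies.\epf

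\section{Physical Aspects of the Solution}

We now prove the Proposition. By Lemmas 3 and 4, a solution of neither kind has $S=\infty$. It satisfies $W\ge0$ wherever $\phi<0$, and it never enters $\mathcal O$.

\subsection{Density, Pressure and Finite Radius}

Since $h>0$, the pressure and density decrease strictly inside the matter. To show that the matter ends, we adapt the enthalpy argument of Ramming and Rein \cite{RR} for Newtonian and Einstein gravity. Here the lower bound on the force holds only on a set of large measure.

Suppose that $p>0$ for all $s$. We may take $\Gamma<2$ in (M). The enthalpy $\eta=\int_0^pdp/\sigma$ satisfies
\begin{equation}\label{eta}
\eta'=-h,\qquad 0<\eta\le C\rho^{\Gamma-1}.
\end{equation}
Thus $h$ is integrable and $N$ is bounded. For $s\ge1$, (\ref{adm}) gives $-C\le\phi\le Cs^2$ and $w<s/4$. It follows that $\int_s^{2s}|w|\le Cs^2$. Hence $|w|\le Cs$ on a subset $I_s\subset[s,2s]$ of measure at least $s/2$.

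On $I_s$ we have $rF\le Cs$, and (\ref{con}) and (\ref{Q}) give
\[
u\le2bh\,rF+8uhw\le Csh,\qquad Q\le Cs^2h .
\]
The first bound shows that $\int_{I_s}u=o(s)$. Since $b\ge1-u$, we get $r\ge s/C$ for large $s$. The second bound and the monotonicity of $Q$ show that $\eta(s)\ge Q(s)/Cs$. By (\ref{Qin}),
\[
\eta\ge\frac1{Cs},\qquad \rho\le\frac{C\eta}{s^2}.
\]
Combining these with (\ref{eta}), we obtain
\[
s^{-(2-\Gamma)}\le C\eta^{2-\Gamma}\le Cs^{-2(\Gamma-1)}.
\]
This is impossible for large $s$ because $\Gamma>4/3$. Property (ii) follows.

\subsection{The Exterior}

For $s>s_b$, (\ref{mc}) shows that $m>0$ decreases to a limit $M\ge0$, and that
\[
\int^\infty\big[(1-b)^2+r^2U\big]ds<\infty .
\]
Hence $r/s\to1$, which completes (i). The equation for $c$ then shows that $c$ is bounded and $\int^\infty rh^2F\,ds<\infty$.

In vacuum, $\mathcal O=\{\phi>0,\,w>0\}$. By (\ref{w0}), $w'>0$ whenever $w=0$ and $\phi\ge0$. Since $\mathcal O$ is never entered, $w<0$ wherever $\phi\ge0$. So either $\phi>0$ and $w<0$ throughout the exterior, or $\phi<0$ for all large $s$.

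In the first case $F>1$, so $\int^\infty sh^2ds<\infty$. The Cauchy-Schwarz inequality gives $\ln N=O(\sqrt{\ln s})$. But $y$ increases and $N'\ge y/8$, so $N$ grows at least linearly. This is a contradiction.

Thus $\phi<0$ eventually, and $U\le k<r^{-2}$ shows that $\phi\to0$. By (\ref{a}), $a<0$. The first equation of (\ref{sys}) then gives $X>-U/k\ge-1$, that is, $\phi''<\frac14$. For each $\delta>0$,
\[
\phi(s\pm\delta)\le\phi(s)\pm\delta w(s)+\delta^2/8,
\]
and therefore $w\to0$. Hence $F,T\to1$, and the definition of $m$ gives $r(1-b)\to M$.

The constraint gives $h=O(r^{-2})$, so $N$ has a finite limit. By (\ref{adm}), $U=O(k/r)$, and the constraint now gives $r^2h\to M$. Finally, (\ref{Q}) yields
\begin{equation}\label{Qinf}
Q/N\to2M .
\end{equation}
Since $Q$ is positive and nondecreasing, $M>0$. This proves the stated behavior of the metric, together with $k\sim2M/r^3$, $q\sim M/r^3$ and $D\sim6M/r^3$.

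It remains to control $a$ and $d$. Put $\G_0=48M^2/s^6$. As $U\le|\phi|\G=o(\G)$, equations (\ref{a}) and (\ref{sys}) give
\[
a=-(1+o(1))\frac{\G}{8D},\qquad 1-8\phi''=X=(1+o(1))\frac{\G}{\G_0}.
\]
Fix $0<\epsilon<1$ and let $\phi_\pm=f_\G\big((1\pm\epsilon)\G_0\big)$. By (F), $\phi_\pm\to0$ and $\phi_\pm''\to0$. For large $s$, each of the bounded functions $\phi_+-\phi$ and $\phi-\phi_-$ has second derivative at least $\epsilon/32$ wherever it is positive. Such a function has no positive local maximum and cannot be positive on a half-line. Both functions are therefore eventually nonpositive.

Hence $\G/\G_0\to1$ and $a\sim-M/r^3$. The last equation of (\ref{sys}) gives $d\sim2M/r^3$. This proves (iii).

\subsection{The Mass Formula}

Rescale $t$ so that $N(\infty)=1$. Integrate (\ref{Qp}), and use (\ref{Qinf}) and $U+\phi U_\phi=f-2\G f_\G$. This gives the identity in (\ref{mass}). The lower bound follows because $U+\phi U_\phi>0$ for $\phi\ne0$. The upper bound follows by integrating the equation for $m$ in (\ref{mc}). The Proposition is proved.\hfill$\square$

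\medskip
For the quadratic model the identity reads
\begin{equation}
2M=\int_0^\infty Nr^2\big(\rho+3p+6|\alpha|\G^2\big)ds .
\end{equation}
In our units the physical mass is $8\pi M$. It lies strictly between the Tolman integral of the fluid and its proper energy.

\subsection{Energy Conditions, Equilibrium and Stability}

The fluid satisfies $\rho\ge p\ge0$, so its null, weak, strong and dominant energy conditions hold everywhere. Its sound speed is at most one, and the force balance (\ref{hyd}) is exact.

The Einstein tensor has effective density $k+2a$ and effective radial pressure $2q-k$. Their sum is $2(a+q)$, which is positive at the center of our stars. The condition $e^\nu=e^{-\lambda}$ used in \cite{SN} forces $a+q=0$, so these stars lie outside that ansatz.

These properties do not imply dynamical stability. The Theorem concerns the static equations, and it does not remove the ghost and strong coupling reported for power-law models in \cite{MT}.

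\section{Concluding Remarks}

We have used a monotone Noether charge of the complete point-like Lagrangian, with the Einstein and fluid terms included, to construct stars in $f(\G)$ gravity. The main findings are as follows.
\begin{itemize}
\item Under (F) and (M), a star exists at every central pressure. For $f=\alpha|\G|^n$ with $n>1$, this holds for all $\alpha<0$, with no upper bound on $|\alpha|$.
\item The solution is defined from the center to infinity. It has a finite radius, no horizon, and Schwarzschild asymptotics for both the metric and the curvature.
\item The Gauss-Bonnet invariant is negative at the center and behaves as $48M^2/r^6$ at large distance.
\item The mass is positive and obeys the exact formula and the two-sided bound (\ref{mass}).
\end{itemize}
We have not proved that the star with a given central pressure is unique. The opposite sign of the coupling and odd powers $\alpha\G^n$ also remain open, since (F) fails for them and the Noether charge need not be monotone.

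\end{document}
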